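\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\mH}{\mathbb H}
\newcommand{\mS}{\mathbb S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\nb}{\nabla}
\newcommand{\lu}{\underline u}
\newcommand{\vr}{\varrho}
\newcommand{\sy}{\mathsf y}
\newcommand{\sz}{\mathsf z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Degenerate $\sigma_k$ equations on arbitrary domains in space forms}
\author{Claude}
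\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Dirichlet problem for the degenerate $\s_k$ equation on a smooth relatively compact domain in $\R^n$, $\mH^n$ or an open hemisphere has a unique admissible solution of class $C^{1,1}$ up to the boundary, provided that it has a strict subsolution. No curvature condition is imposed on the boundary. As an application, we solve the ring problem of Cao and Xiao in $\mH^n$ for every strictly $(k-1)$-convex outer boundary and every smooth inner boundary, with no assumption of star-shapedness and no restriction on the width. We also treat rings in $\R^n$ and $\mS^n$, where we show that the inner boundary cannot be arbitrary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For nondegenerate Hessian equations, a subsolution can take the place of any curvature assumption on the boundary; see \cite{GS93, Guan99, Guan14}. The resulting bound for the double normal derivative, however, depends on a positive lower bound for the right-hand side. It therefore gives no information when the equation degenerates. This matters in particular on a ring, whose inner boundary is curved the wrong way for the classical theory \cite{CNS85}.

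Global $C^{1,1}$ estimates for degenerate equations are known in several situations. On strictly $(k-1)$-convex domains in $\R^n$ they are due to Krylov \cite{Kry94, Kry95}, and a shorter proof was found by Ivochkina, Trudinger and Wang \cite{ITW04}. On the same domains, Lyu \cite{Lyu26} recently reached the optimal condition on the right-hand side for $k=2$. Yuan \cite{Yuan22} treated compact manifolds that carry a strict subsolution and whose whole boundary satisfies a concavity condition. B.~Guan \cite{Guan98} allowed an arbitrary smooth domain in $\R^n$, for the homogeneous Monge--Amp\`ere equation. For Hessian equations outside convex or star-shaped sets we refer to \cite{MZ22, Xiao22, LX25}. Most recently, Cao and Xiao \cite{CX26} used a regularized distance to solve the homogeneous $\s_k$ equation on certain star-shaped rings in $\R^n$ and $\mH^n$.

Our aim is to remove the curvature assumptions from the $C^{1,1}$ estimate for all $k$, and then to find out how much of the hypotheses of \cite{CX26} is needed.

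Let $\N^n(K)$ be $\mH^n$, $\R^n$ or $\mS^n$ according as $K=-1,0$ or $1$. In polar coordinates $(z,r)$ its metric is $g=dr^2+\phi^2(r)dz^2$, where $\phi(r)=\sinh r$, $r$ or $\sin r$. \emph{When $K=1$, all domains are assumed to have closure in the open hemisphere $\{r<\pi/2\}$.} Fix $2\le k\le n$. Let $\s_j$ be the $j$-th elementary symmetric function and let $\Sigma_k=\{\s_1>0,\dots,\s_k>0\}$ be the G{\aa}rding cone. We apply both to symmetric $2$-tensors through their eigenvalues with respect to $g$, and we put
\[
W[u]:=\nb^2u+Kug,\qquad F:=\s_k^{1/k}.
\]
For a bounded open set $D\subset\N^n(K)$ with smooth boundary, consider the problem
\begin{equation}\label{dir}
F(W[u])=f\ \text{ in }D,\qquad u=\varphi\ \text{ on }\p D.
\end{equation}

\begin{definition}
A function $u\in C^{1,1}(\bar D)$ is \textbf{\emph{admissible}} if $W[u]\in\bar\Sigma_k$ almost everywhere. For such functions the equation in \eqref{dir} is understood almost everywhere. A \textbf{\emph{strict subsolution}} of \eqref{dir} is a function $\lu\in C^\infty(\bar D)$ such that $W[\lu]\in\Sigma_k$ and $F(W[\lu])>f$ on $\bar D$, and $\lu=\varphi$ on $\p D$.
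\end{definition}

Our first result is the following.

\begin{theorem}\label{thm1}
Let $D\subset\N^n(K)$ be any bounded open set with smooth boundary, and let $0\le f\in C^{1,1}(\bar D)$. If \eqref{dir} has a strict subsolution, then it has a unique admissible solution $u\in C^{1,1}(\bar D)$.
\end{theorem}

For smooth boundary data, this contains the theorem of \cite{Kry95, ITW04} for $\s_k$, because strict subsolutions always exist on strictly $(k-1)$-convex domains in $\R^n$ \cite{CNS85}. It also extends the degenerate result of \cite{Guan98} from $k=n$, $f=0$ to all $k$ and all $f\geq0$.

By a \textbf{\emph{ring}} we mean a set $\cM=\Omega_0\setminus\bar\Omega_1$, where $\Omega_0$ is a bounded domain, $\Omega_1\Subset\Omega_0$ is a nonempty open set, and both have smooth boundary. Neither $\Omega_1$ nor $\cM$ has to be connected. An open set is \textbf{\emph{strictly $j$-convex}} ($j$-convex) if the principal curvatures of its boundary lie in $\Sigma_j$ (in $\bar\Sigma_j$), with the sign convention that small balls have positive curvature. It is \textbf{\emph{star-shaped}} if its boundary is a smooth radial graph $r=\rho(z)$. The problem studied in \cite{CX26} is
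\begin{equation}\label{ring}
\left\{\begin{aligned}
F(W[u])&=0 &&\text{in }\cM,\\
u&=\tfrac{K+1}{2} &&\text{on }\p\Omega_0,\\
u&=\tfrac{K-1}{2} &&\text{on }\p\Omega_1.
\end{aligned}\right.
\end{equation}
Theorem 1.3 of \cite{CX26} gives a $C^{1,1}$ solution when $\Omega_0$ and $\Omega_1$ are star-shaped about a common point and satisfy the following conditions. In $\R^n$, both are strictly $(k-1)$-convex. In $\mH^n$, both are strictly $k$-convex and the radial width of $\cM$ is less than $\tanh^{-1}(1/\sqrt{n-2})$. In $\mS^n$, that paper obtains an a priori estimate on thin rings but no existence theorem. We prove

\begin{theorem}\label{thm2}
Let $\cM$ be a ring such that $\Omega_0$ is strictly $(k-1)$-convex. Then \eqref{ring} has a unique admissible solution $u\in C^{1,1}(\bar\cM)$ in each of the following cases:
\begin{enumerate}
\item $\N^n=\mH^n$, and $\Omega_1$ is arbitrary;
\item $\N^n=\R^n$, and $\Omega_1$ is star-shaped and strictly $(k-1)$-convex;
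\item $\N^n=\mS^n$, and $\Omega_1$ is convex and strictly $(k-1)$-convex;
\item $\N^n=\R^n$ or $\mS^n$, $\Omega_1$ is strictly $(k-1)$-convex, and $\Omega_0$ lies within distance $\gamma$ of $\Omega_1$, where $\gamma>0$ depends only on $\Omega_1$.
\end{enumerate}
\end{theorem}

The main case is (1). The method of \cite{CX26} bounds the double normal derivative by means of the curvature of $\p\Omega_1$, and no such information is available there. The one remaining hypothesis in (1) is necessary up to strictness: if a $C^{1,1}$ solution exists, then $\Omega_0$ is $(k-1)$-convex. In $\R^n$ and $\mS^n$ the analogue of (1) fails for every $k$, even for strictly $(k-1)$-convex $\Omega_1$. Both facts are proved in Proposition \ref{sharp}.

The proof of Theorem \ref{thm1} follows the plan of Krylov in the form given in \cite{ITW04}; see also \cite{DS25}. A weak interior estimate leads to a one-sided third derivative bound on the boundary, and this controls the double normal derivative. The almost tangential Killing fields, and the comparison of the Hessian with a quadratic form along a dilating vector field, are taken from these works. The use of $u-\lu$ as a barrier is taken from \cite{GS93, Guan99}. The new ingredient is the quadratic form of Proposition \ref{barrier}. The form in \cite{ITW04} is built from a defining function which is a supersolution of the linearized equation and has bounded third derivatives. On a general domain, $u-\lu$ has the first property and the distance $d$ to $\p D$ has the second, but neither is known to have both. We combine the two through the function
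\[
\log\frac{d+\e}{\e}+Q\Big(\frac{d+\e}{u-\lu+\e}\Big)^2,
\]
in such a way that the singular terms containing the curvature of $\p D$ cancel.

\section{Linearized operator in space forms}\label{sec-lin}

In this section we collect the differential inequalities that we need. Here, in Section \ref{sec-est} and in Subsection \ref{sub-form}, we assume that $u,\lu,f\in C^\infty(\bar D)$, that $f>0$, and that for some $\theta\in(0,1]$
\begin{equation}\label{setting}
\begin{gathered}
W:=W[u]\in\Sigma_k,\quad F(W)=f\ \text{ on }\bar D,\qquad u=\lu\ \text{ on }\p D,\\
W[\lu]-\theta g\in\Sigma_k,\quad F(W[\lu]-\theta g)\ge f\ \text{ on }\bar D.
\end{gathered}
\end{equation}
A positive constant is \emph{controlled} if it depends only on $n$, $k$, $D$, $\theta$ and upper bounds for $\|\lu\|_{C^4}$ and $\|f\|_{C^2}$. In particular, it does not depend on $\inf f$. The letter $C$ denotes controlled constants, and $C_\e$, $C_\delta$, $C_\eta$ may also depend on the parameter shown.

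On $\Sigma_k$ the function $F$ is elliptic, concave and homogeneous of degree one \cite{CNS85}. Let $F^{ij}$ be its derivative at $W$ in an orthonormal frame. Then
\begin{equation}\label{concave}
F^{ij}W_{ij}=f,\qquad F^{ij}S_{ij}\ge F(S)\quad\text{for all }S\in\Sigma_k.
\end{equation}
In particular $\cT:=\sum_iF^{ii}\ge F(g)\ge1$. We set
\[
A^{ij}:=F^{ij}/\cT,\qquad Lw:=A^{ij}\nb_{ij}w,\qquad \cL w:=A^{ij}W[w]_{ij}=Lw+Kw.
\]
For vectors we write $\ip{X}{Y}_A=A^{ij}X_iY_j$ and $|X|_A^2=\ip XX_A$. We also write $|W|_A^2=A^{ij}W_{il}W_{jl}$. Note that $|X|_A\le|X|$ and $|WX|_A\le|W|_A|X|$.

The function $\zeta:=\dot\phi(r)$ is positive on $\bar D$ and satisfies $W[\zeta]=0$. After division by $\zeta$, we see that $\cL$ and $\Delta+nK$ obey the maximum principle on open subsets of $D$, also when $K=1$.

\begin{lemma}\label{lem-comp}
The function $v:=u-\lu$ satisfies $\cL v\le-\theta$ and $v\ge0$. Moreover, let $G\subset D$ be open and let $N,N'\ge0$. If $w\in C^2(\bar G)$ satisfies $\cL w\ge-N$ in $G$ and $w\le N'$ on $\p G$, then
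\[
w\le CN'+\theta^{-1}Nv\quad\text{in }G,
\]
where $C$ does not depend on $G$.
\end{lemma}

\begin{proof}
By \eqref{setting} and \eqref{concave}, $F^{ij}W[\lu]_{ij}-\theta\cT\ge f=F^{ij}W_{ij}$. This says that $\cL v\le-\theta$, and so $v\ge0$. For the last claim, apply the maximum principle to $w-N'\zeta/\min_{\bar D}\zeta-\theta^{-1}Nv$.
\end{proof}

A Killing field $X$ of $\N^n(K)$ is determined by the vector $X(x)$ and the skew-symmetric map $\nb X(x)$ at one point, and both can be prescribed freely. We only use fields for which these data have controlled size at some $x\in\bar D$. All their derivatives are then controlled on $\bar D$.

\begin{lemma}\label{lem-kill}
For such a Killing field, $|\cL(Xv)|\le C$ and $\cL(XXv)\ge-C$.
\end{lemma}

\begin{proof}
The flow $\Theta_t$ of $X$ consists of isometries, so $F(W[u\circ\Theta_t])=f\circ\Theta_t$. We differentiate once and twice at $t=0$ and use the concavity of $F$. This gives $\cT\cL(Xu)=Xf$ and $\cT\cL(XXu)\ge XXf$. The corresponding terms for $\lu$ are controlled.
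\end{proof}

Let $\xi$ be a unit vector at $x\in D$ and let $\al\in\R$. Define a vector field $\tilde\xi$ near $x$ by letting $\tilde\xi(\exp_xV)$ be the parallel transport of $\xi+\al V$ along the radial geodesic. For a symmetric $2$-tensor $S$ we put
\begin{equation}\label{defQ}
\begin{aligned}
\cQ_{\xi,\al}[S]&:=L\big(S(\tilde\xi,\tilde\xi)\big)(x)\\
&\phantom{:}=A^{ij}(\nb_{ij}S)(\xi,\xi)+4\al A^{ij}(\nb_iS)(\xi,e_j)+2\al^2A^{ij}S_{ij}.
\end{aligned}
\end{equation}
The second line follows by differentiating along the geodesics through $x$ in the eigendirections of $A$.

\begin{lemma}\label{lem-tensor}
Let $P:=\frac12(|\nb u|^2+Ku^2)$, and suppose that $\|u\|_{C^1}$ is controlled. Then
\[
\cQ_{\xi,\al}[W+Pg]\ge KW(\xi,\xi)+\tfrac12|W|_A^2-C(1+\al^2).
\]
\end{lemma}

\begin{proof}
In a space form, the Ricci identity shows that $\nb W$ is totally symmetric. Applying it once more, we get for unit vectors $e$ and $\xi$
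\[
(\nb^2_{e,e}W)(\xi,\xi)=(\nb^2_{\xi,\xi}W)(e,e)+K\big(W(\xi,\xi)-W(e,e)\big).
\]
The equation and the concavity of $F$ give $F^{ij}\nb_\xi W_{ij}=\nb_\xi f$ and $F^{ij}\nb^2_{\xi,\xi}W_{ij}\ge\nb^2f(\xi,\xi)$. Hence
\[
\cQ_{\xi,\al}[W]\ge KW(\xi,\xi)+\cT^{-1}\big(\nb^2f(\xi,\xi)-Kf+4\al\nb_\xi f+2\al^2f\big).
\]
Next, $\nb P=W\nb u$ and $LP=|W|_A^2+\cT^{-1}(\ip{\nb f}{\nb u}-Kuf)$. Therefore
\[
\cQ_{\xi,\al}[Pg]=LP+4\al\ip{\nb P}{\xi}_A+2\al^2P\ge|W|_A^2-C|\al||W|_A-C(1+\al^2).
\]
Add the two inequalities and use Young's inequality.
\end{proof}

\section{A priori estimates}\label{sec-est}

This section is devoted to the following estimate.

\begin{theorem}\label{apriori}
Under the assumptions \eqref{setting}, $\|u\|_{C^2(\bar D)}\le C$ for a controlled constant $C$.
\end{theorem}

Let $d$ be the distance to $\p D$ in $\bar D$. Fix $\delta_0\in(0,1)$ such that $d$ is smooth on $\{d\le\delta_0\}$, and write $\nu=\nb d$ there. Fix also $\tilde d\in C^\infty(\bar D)$ which is positive in $D$ and equals $d$ near $\p D$. We denote by $\vr_y$ the distance to a point $y\in\bar D$. The functions $\vr_y^2$ are smooth on $\bar D$, with bounds that are uniform in $y$.

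\begin{lemma}\label{lem-c1}
We have $C^{-1}d\le v\le Cd$ and $\|u\|_{C^1(\bar D)}\le C$.
\end{lemma}

\begin{proof}
\emph{$C^0$-estimates.} Lemma \ref{lem-comp} with $w=\tilde d$ gives $\tilde d\le Cv$. Let $\bar u$ solve $\Delta\bar u+nK\bar u=0$ in $D$ with $\bar u=\lu$ on $\p D$. Since $\Delta u+nKu=\s_1(W)>0$, we have $u\le\bar u$. Thus $v\le\bar u-\lu\le Cd$.

\emph{$C^1$-estimates.} These bounds imply $|\nb v|\le C$ on $\p D$. By Lemmas \ref{lem-comp} and \ref{lem-kill}, $|Xv|\le C$ in $D$ for the Killing fields $X$ considered above. Every unit vector is a value of such a field.
\end{proof}

The second derivative estimate rests on the following barrier. It is constructed in Subsection \ref{sub-form}, using only Lemmas \ref{lem-comp} and \ref{lem-c1}.

\begin{proposition}\label{barrier}
There are controlled constants $\delta_1\le\delta_0$ and $c_0$ with the following property. For each $\e\in(0,\delta_1]$ there is a smooth function $h$ on $U:=\{d\le\delta_1\}$ such that
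\begin{equation}\label{hbounds}
h\ge1+c_0\log(1+d/\e)\ \text{ in }U,\qquad h\le C\ \text{ on }\p D,
\end{equation}
and such that the tensor
\[
B:=(v+\e)g+h^{-1}\nu\otimes\nu
\]
satisfies the following. For every unit vector $\xi$ at a point of $U\cap D$ there is $\al\in\R$ with $|\al|\le C_\e$ and
\begin{equation}\label{QB}
\cQ_{\xi,\al}[B]+B(\xi,\xi)\le-\frac\theta4+C_\e|B\xi|_A.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{apriori}]
Put $M:=1+\max_{\bar D}|W|$. We have to show that $M\le C$. Since $\s_1(W)>0$, the norm $|W|$ is bounded by a dimensional multiple of the largest eigenvalue of $W$.

\medskip
\emph{Step 1. Reduction to the boundary.} Let $0\le\delta\le\delta_0$. Given a unit vector $\xi$ at a point $x$ with $d(x)>\delta$, take the Killing field with $X(x)=\xi$ and $\nb X(x)=0$. We have $|XXv-W(X,X)|\le C$ on $\bar D$. Lemmas \ref{lem-comp} and \ref{lem-kill} on $G=\{d>\delta\}$ then yield
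\begin{equation}\label{reduce}
\max_{\{d\ge\delta\}}|W|\le C\Big(1+\max_{\{d=\delta\}}|W|\Big),
\end{equation}
with $C$ independent of $\delta$.

\medskip
\emph{Step 2. Tangential and mixed derivatives.} Let $s:=\nu v|_{\p D}$. Since $v=0$ on $\p D$,
\begin{equation}\label{tangential}
\nb^2v(\tau,\tau')=s\,\nb^2d(\tau,\tau')\quad\text{for }\tau,\tau'\text{ tangent to }\p D.
\end{equation}
Fix $x_0\in\p D$ and a unit vector $\tau$ tangent to $\p D$ at $x_0$, and write $\vr=\vr_{x_0}$. Let $X$ be the Killing field with
\[
X(x_0)=\tau,\qquad \nb_eX(x_0)=\ip e\nu\nb_\tau\nu-\ip{e}{\nb_\tau\nu}\nu,
\]
and put $a:=X\tilde d$. At $x_0$ we have $a=0$ and $\nb_ea=\ip{\nb_eX}{\nu}+\nb^2d(\tau,e)=0$ for all $e$. Hence
\begin{equation}\label{abounds}
|a|\le C\vr^2,\qquad|\nb a|\le C\vr\quad\text{on }\bar D.
\end{equation}
On $\p D$ we have $|Xv|=|sa|\le C\vr^2$. Lemma \ref{lem-comp}, applied to $\pm Xv-C\vr^2$, gives $|Xv|\le C(\vr^2+v)$ in $D$. Both sides vanish at $x_0$, so $|\nu Xv(x_0)|\le C$. Since $x_0$ and $\tau$ are arbitrary, we conclude that
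\begin{equation}\label{mixed}
|\nb^2v(\tau,\cdot)|\le C|\tau|\quad\text{for all }\tau\text{ tangent to }\p D,\qquad\|s\|_{C^1(\p D)}\le C.
\end{equation}
In particular, for unit vectors $\xi$ at points of $\p D$,
\begin{equation}\label{Wbdry}
W(\xi,\xi)\le C+M\ip\xi\nu^2.
\end{equation}

\medskip
\emph{Step 3. Weak interior estimate.} We claim that
\begin{equation}\label{weak}
\max_{\{d\ge\delta\}}|W|\le C\delta M+C_\delta\quad\text{for all }0<\delta\le\delta_1.
\end{equation}
Let $\e\in(0,\delta_1]$, let $B$ be as in Proposition \ref{barrier}, and set
\[
\Lambda:=\max_{x\in U,\ |\xi|=1}\frac{W(\xi,\xi)+P}{B(\xi,\xi)}.
\]
We first show that
\begin{equation}\label{Lambda}
\Lambda\le CM+C_\e.
\end{equation}
We may assume that $\Lambda>0$. Let the maximum be attained at $(x,\xi)$.

\textbf{Case A.} $x\in\p U$. If $d(x)=\delta_1$, then $B\ge C^{-1}\delta_1g$ at $x$, so $\Lambda\le CM$. If $x\in\p D$, then $B(\xi,\xi)\ge\e+C^{-1}\ip\xi\nu^2$ by \eqref{hbounds}, and \eqref{Wbdry} gives $\Lambda\le CM+C/\e$.

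\textbf{Case B.} $0<d(x)<\delta_1$. The tensor $S=\Lambda B-W-Pg$ is nonnegative in $U$, and $S(\xi,\xi)=0$ at $x$. Hence $S\xi=0$, and $\cQ_{\xi,\al}[S]\ge0$ for every $\al$. The first of these facts implies
\[
\Lambda|B\xi|_A\le|W|_A+C,\qquad|W(\xi,\xi)|\le\Lambda B(\xi,\xi)+C.
\]
Take $\al$ from Proposition \ref{barrier}. By Lemma \ref{lem-tensor} and \eqref{QB},
\[
\begin{aligned}
0\le\cQ_{\xi,\al}[S]&\le\Lambda\big(\cQ_{\xi,\al}[B]+B(\xi,\xi)\big)-\tfrac12|W|_A^2+C_\e\\
&\le-\tfrac\theta4\Lambda+C_\e(1+|W|_A)-\tfrac12|W|_A^2\le-\tfrac\theta4\Lambda+C_\e.
\end{aligned}
\]
This completes the proof of \eqref{Lambda}.

Given $\delta$, choose $\e\in(0,\delta]$ such that $c_0\log(1+\delta/\e)\ge1/\delta$. By \eqref{hbounds} and Lemma \ref{lem-c1}, $B\le C\delta g$ on $\{d=\delta\}$. Thus \eqref{Lambda} gives $W\le(C\delta M+C_\delta)g$ on $\{d=\delta\}$, and \eqref{weak} follows from \eqref{reduce}.

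\medskip
\emph{Step 4. Semiconcavity of the normal derivative.} Let $0<\eta\le\delta_1^{1/4}$. We claim that the intrinsic Hessian of $s$ on $\p D$ satisfies
\begin{equation}\label{semi}
\nb^2_{\p D}s\le Eg,\qquad E:=C\eta^2M+C_\eta\geq1.
\end{equation}
Let $x_0,\tau,X,a,\vr$ be as in Step 2. The field $X^\top:=X-a\nu$ is tangent to $\p D$. By \eqref{tangential} and $\nb^2d(\nu,\cdot)=0$, we have on $\p D$
\[
XXv=s\,Xa+2a\,\nb^2v(X^\top,\nu)+a^2\,\nb^2v(\nu,\nu).
\]
Consider $w:=XXv-s(x_0)Xa$. By Lemma \ref{lem-kill}, \eqref{abounds} and \eqref{mixed},
\begin{equation}\label{w1}
w(x_0)=0,\qquad\cL w\ge-C\ \text{ in }D,\qquad w\le C\vr^2+CM\vr^4\ \text{ on }\p D.
\end{equation}

We first bound $w$ near $\p D$. For $y\in\p D$ we have $\vr^4\le C(\vr(y)^4+\vr_y^2)$. Apply Lemma \ref{lem-comp} to $w-CM\vr_y^2$, with $N=CM$ and $N'=C+CM\vr(y)^4$. We obtain $w\le C+CM(\vr(y)^4+\vr_y^2+v)$ in $D$. At a given point of $D$ we take $y$ to be a nearest boundary point, and find
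\begin{equation}\label{w2}
w\le C+CM(\vr^4+d)\quad\text{in }D.
\end{equation}
On $\bar D\cap\{\vr=\eta\}$ we use \eqref{w2} where $d\le\eta^4$, and \eqref{weak} with $\delta=\eta^4$ where $d\ge\eta^4$. In both cases $w\le CM\eta^4+C_\eta$. Together with \eqref{w1}, this shows that
\[
w-C_\eta\vr^2-CM\vr^4\le0\quad\text{on }\p G,\qquad G:=D\cap\{\vr<\eta\}.
\]
Since $|\cL\vr^4|\le C\eta^2$ in $G$, Lemma \ref{lem-comp} gives
\[
w\le C_\eta\vr^2+CM\vr^4+(C\eta^2M+C_\eta)v\quad\text{in }G.
\]
Both sides vanish at $x_0$. Differentiating in the direction $\nu$, we get
\begin{equation}\label{third}
\nu XXv(x_0)\le C\eta^2M+C_\eta.
\end{equation}

With $Z=[\nu,X]$ we have
\[
\nu XXv=XX(\nu v)+2X(Zv)+[Z,X]v.
\]
Since $X(x_0)$ is tangent to $\p D$, the last two terms are controlled at $x_0$ by \eqref{mixed}. Since $a$ and $\nb a$ vanish at $x_0$, we have $XX(\nu v)=X^\top X^\top s$ there. By \eqref{mixed} again, this differs from $\nb^2_{\p D}s(\tau,\tau)$ by a controlled amount. So \eqref{third} implies \eqref{semi}.

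\medskip
\emph{Step 5. The double normal derivative.} Fix $x_0\in\p D$, and let $Y$ be the Killing field with $Y(x_0)=\nu$ and $\nb Y(x_0)=0$. On $\p D$ we have $Yv=s\ip Y\nu$. By \eqref{mixed}, this function has controlled $C^1(\p D)$ norm. By \eqref{semi}, its intrinsic Hessian is at most $CEg$ in a neighborhood of $x_0$ of controlled size, in which $\ip Y\nu\ge0$. Take its first order Taylor polynomial in normal coordinates of $\p D$ at $x_0$, cut it off, and extend it to a function $\ell$ with $\|\ell\|_{C^2(\bar D)}\le C$. Then
\[
Yv\le\ell+CE\vr^2\ \text{ on }\p D,\qquad Yv(x_0)=\ell(x_0).
\]
Lemmas \ref{lem-comp} and \ref{lem-kill} give $Yv\le\ell+CE(\vr^2+v)$ in $D$, with equality at $x_0$. Therefore
\[
\nb^2v(\nu,\nu)(x_0)=\nu Yv(x_0)\le CE.
\]
With \eqref{mixed} this yields $W\le CEg$ on $\p D$. By \eqref{reduce} with $\delta=0$,
\[
M\le C\eta^2M+C_\eta,
\]
where $C$ does not depend on $\eta$. We fix $\eta$ such that $C\eta^2\le\frac12$, and conclude that $M$ is controlled.
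\end{proof}

\section{Application}\label{sec-app}

We now solve \eqref{dir} and \eqref{ring}. For the ring we need the following proposition, which is proved in Subsection \ref{sub-sub}.

\begin{proposition}\label{subsol}
In each case of Theorem \ref{thm2}, problem \eqref{ring} has a strict subsolution.
\end{proposition}

Uniqueness comes from a standard comparison argument.

\begin{lemma}\label{unique}
Let $u,w\in C^{1,1}(\bar D)$ be admissible. If $F(W[w])\ge F(W[u])$ almost everywhere and $w\le u$ on $\p D$, then $w\le u$ in $D$.
\end{lemma}

\begin{proof}
The function $\Phi=\int_0^r\phi$ satisfies $W[\Phi]=g$. Suppose that $w>u$ somewhere. For small $\eta>0$, the quotient $(w+\eta\Phi-u)/\zeta$ then attains its maximum $m$ at some $x\in D$. So $w+\eta\Phi-u-m\zeta$ attains its maximum $0$ at $x$. By Bony's maximum principle \cite{Bony67}, there are points $x_j\to x$, outside any given null set, at which the Hessian of this function is at most $o(1)g$. For large $j$ we get $W[u]\ge W[w]+\frac\eta2g$ at $x_j$. Hence $F(W[u])\ge F(W[w])+\frac\eta2$ at $x_j$, which is a contradiction.
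\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Uniqueness follows from Lemma \ref{unique}. For existence, suppose first that $f$ is smooth and positive. Let $I$ be the set of $t\in[0,1]$ for which \eqref{dir}, with right-hand side
\[
f_t:=(1-t)F(W[\lu])+tf,
\]
has a solution $u\in C^\infty(\bar D)$ with $W[u]\in\Sigma_k$. Then $0\in I$. The linearized operator obeys the maximum principle, so $I$ is open by the implicit function theorem. In particular, $I\supset[0,t_0]$ for some $t_0>0$. For $t\ge t_0$ we have $F(W[\lu])-f_t\ge t_0\min(F(W[\lu])-f)>0$, so \eqref{setting} holds with $\theta$ independent of $t$. By Theorem \ref{apriori} and $f_t\ge\min f$, the eigenvalues of $W[u]$ stay in a compact subset of $\Sigma_k$. The equation is therefore uniformly elliptic and concave. The global Evans--Krylov and Schauder estimates \cite[Chapters 6 and 17]{GT} show that $I$ is closed. Hence $1\in I$.

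In general, choose smooth $f_j>0$ which converge uniformly to $f$ and are bounded in $C^2(\bar D)$. For large $j$ the corresponding solutions $u_j$ exist and satisfy \eqref{setting} with a fixed $\theta$. By Theorem \ref{apriori}, a subsequence converges in $C^1(\bar D)$ to some $u\in C^{1,1}(\bar D)$ with $u=\varphi$ on $\p D$.

Let $x\in D$ be a point at which $u$ is twice differentiable, and let $\eta>0$. Touching $u$ strictly from above and from below by quadratic polynomials, we find points $x_j^\pm\to x$ such that, in a local orthonormal frame and for large $j$,
\[
W[u_j](x_j^+)\le W[u](x)+\eta g,\qquad W[u_j](x_j^-)\ge W[u](x)-\eta g.
\]
Let $j\to\infty$ and then $\eta\to0$. The first inequality gives $W[u](x)\in\bar\Sigma_k$ and $F(W[u](x))\ge f(x)$. If the latter were strict, then $W[u](x)$ would lie in the open cone $\Sigma_k$, and the second inequality would give a contradiction. Thus $u$ is an admissible solution.
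\end{proof}

Theorem \ref{thm2} follows at once from Theorem \ref{thm1} and Proposition \ref{subsol}.

Before discussing its hypotheses we recall two facts. First, the restriction of a tensor in $\bar\Sigma_k$ to a hyperplane lies in $\bar\Sigma_{k-1}$, by the ellipticity of $\s_2,\dots,\s_k$ on $\Sigma_k$. By iteration, its trace on any subspace of dimension $n-k+1$ is nonnegative.

Second, let $x=(\phi(r)/\dot\phi(r))z$. These are Cartesian coordinates if $K=0$, and the central projection if $K=1$. With $\p^2$ denoting the Hessian in these coordinates,
\begin{equation}\label{proj}
W[\zeta\psi]=\zeta\nb^2\psi+\nb\zeta\otimes\nb\psi+\nb\psi\otimes\nb\zeta=\zeta\,\p^2\psi .
\end{equation}
Indeed, the outer two expressions have the same second order part, and both vanish when $\psi$ is affine in $x$. Applying \eqref{proj} to a defining function, we see that the spherical and Euclidean second fundamental forms of a hypersurface differ by a positive factor. On compact subsets of the hemisphere this factor is bounded above and below.

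\begin{proposition}\label{sharp}
Let $2\le k\le n$.
\begin{enumerate}
\item If $\N^n=\mH^n$ and \eqref{ring} has an admissible solution in $C^{1,1}(\bar\cM)$, then $\Omega_0$ is $(k-1)$-convex.
\item If $\N^n=\R^n$ or $\mS^n$, there are a ball $\Omega_0$ and a strictly $(k-1)$-convex set $\Omega_1\Subset\Omega_0$ for which \eqref{ring} has no admissible solution in $C^{1,1}(\bar\cM)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $\Delta u-nu\ge0$, and each component of $\cM$ has boundary points on $\p\Omega_1$. By the strong maximum principle and the Hopf lemma, $u<0$ in $\cM$ and $\nu u<0$ on $\p\Omega_0$, where $\nu$ is the inner normal. Let $u_\delta$ be the restriction of $u$ to the parallel hypersurface at distance $\delta$ from $\p\Omega_0$, and let $\nb_\delta^2$ be the intrinsic Hessian there. For almost every small $\delta$, the tangential part
\[
\nb_\delta^2u_\delta+(\nu u)\nb^2d-ug
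\]
of $W[u]$ lies in $\bar\Sigma_{k-1}$ almost everywhere. As $\delta\to0$, the functions $u_\delta$ tend to $0$ in $C^1$ and stay bounded in $C^{1,1}$. So $\nb_\delta^2u_\delta\to0$ weakly-$*$. The cone is closed and convex, and therefore $(\nu u)\nb^2d\in\bar\Sigma_{k-1}$ on $\p\Omega_0$. Since $-\nb^2d$ is the second fundamental form of $\p\Omega_0$, the claim follows.

(2) In the coordinates above write $x=(x',x'')\in\R^{n-k+1}\times\R^{k-1}$, and let
\[
\Omega_0=\{|x|<3\},\qquad\Omega_1=\{(|x'|-1)^2+|x''|^2<\e^2\}.
\]
The hypersurface $\p\Omega_1$ has $k-1$ Euclidean principal curvatures equal to $1/\e$, and the others stay bounded as $\e\to0$. A nonnegative form of rank $k-1$ lies in $\Sigma_{k-1}$ for every metric. By compactness, $\Omega_1$ is strictly $(k-1)$-convex in both geometries when $\e$ is small.

Suppose that $u$ is a solution, and put $\psi=(u-\frac{K-1}{2})/\zeta$. Then $W[u]=\zeta\p^2\psi$. Also $\psi=0$ on $\p\Omega_1$ and $\psi\ge1$ on $\p\Omega_0$. Comparison with affine functions, by Lemma \ref{unique}, gives
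\[
\psi\ge\tfrac13\max\{|x''|-\e,0\}.
\]
For fixed $x''$ with $|x''|<\e$, the disc $\{|x'|<1-\sqrt{\e^2-|x''|^2}\}$ lies in $\cM$ and has its boundary on $\p\Omega_1$. It has dimension $n-k+1$. So on almost every such disc, the trace of $\p^2\psi$ in the induced metric is nonnegative, and the maximum principle gives $\psi\le0$. Hence $\psi(0,x'')=0$ for $|x''|\le\e$. In view of the lower bound, $\psi$ is not differentiable at the points $(0,x'')\in\cM$ with $|x''|=\e$. This is a contradiction.
\end{proof}

\section{Construction of barriers}\label{sec-con}

It remains to prove Propositions \ref{barrier} and \ref{subsol}.

\subsection{Construction of the quadratic form}\label{sub-form}
We return to the setting \eqref{setting}. By Lemma \ref{lem-c1}, there is a controlled $\delta_1\le\delta_0$ such that $v+\delta_1\le\theta/8$ in $U=\{d\le\delta_1\}$. For $0<\e\le\delta_1$ we put, in $U$,
\[
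t:=d+\e,\qquad b:=v+\e,\qquad q:=\frac tb,\qquad\sy:=\frac{\nb t}{t}=\frac\nu t,\qquad\sz:=\frac{\nb b}{b}.
\]
By Lemma \ref{lem-c1}, $C_0^{-1}\le q\le C_0$ for a controlled constant $C_0$, which does not depend on $\e$. By Lemma \ref{lem-comp},
\begin{equation}\label{Lb}
Lb+b=\cL v-Kv+b\le-\theta+2b\le-\tfrac34\theta.
\end{equation}
Define
\[
Q:=9C_0^2,\qquad H:=\log\frac t\e+Qq^2,\qquad m:=\frac{1+2Qq^2}{4}.
\]
The quantity $Ld$ has no sign, since nothing is assumed about the curvature of $\p D$. The function $m$ is chosen so that $Ld$ drops out of the next inequality.

\begin{lemma}\label{lem-H}
In $U$ we have
\[
LH-4m\Big(\frac{Ld}{t}-\ip\sy\sz_A\Big)\ge|\sy|_A^2+|\sz|_A^2+\frac\theta b.
\]
\end{lemma}

\begin{proof}
We have $L\log t=Ld/t-|\sy|_A^2$ and $L\log b=Lb/b-|\sz|_A^2$. Hence
\[
\begin{aligned}
L(q^2)&=q^2\big(2L\log q+4|\sy-\sz|_A^2\big)\\
&=q^2\Big(\frac{2Ld}{t}-\frac{2Lb}{b}+2|\sy|_A^2-8\ip\sy\sz_A+6|\sz|_A^2\Big).
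\end{aligned}
\]
So the left-hand side in the lemma equals
\[
\ip\sy\sz_A-|\sy|_A^2+Qq^2\Big(-\frac{2Lb}{b}+2|\sy|_A^2-6\ip\sy\sz_A+6|\sz|_A^2\Big).
\]
Since $\frac53\cdot\frac{17}3>9$, the Cauchy--Schwarz inequality gives
\[
2|\sy|_A^2-6\ip\sy\sz_A+6|\sz|_A^2\ge\tfrac13\big(|\sy|_A^2+|\sz|_A^2\big).
\]
Also $\ip\sy\sz_A-|\sy|_A^2\ge-\frac32(|\sy|_A^2+|\sz|_A^2)$. The lemma now follows from $Qq^2\ge9$ and \eqref{Lb}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{barrier}]
Let
\[
h:=h_0+c_0H,
\]
where the controlled constants $h_0\ge1$ and $c_0>0$ will be chosen below. On $\p D$ we have $t=b=\e$, so $h=h_0+c_0Q$ there. Thus \eqref{hbounds} holds.

Let $\xi$ be a unit vector at $x\in U\cap D$. With all quantities evaluated at $x$, we set
\[
p:=\ip\xi\nu,\qquad\al:=\frac{c_0\,m\,p}{t\,h}.
\]
Note that $|\al|+|\sz|\le C/\e$. Let $\tilde\xi$ be the field used in \eqref{defQ}, and let $\tilde p=\ip{\tilde\xi}{\nu}$. Then
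\[
B(\tilde\xi,\tilde\xi)=\frac{\tilde p^2}{h}+b|\tilde\xi|^2.
\]
We apply $L$ to the two terms separately.

At $x$ we have $\nb\tilde p=\nb_\xi\nu+\al\nu$ and $|L\tilde p-2\al Ld|\le C$, where $C$ depends only on $D$. Moreover $\al\nu=(c_0p/h)\,m\sy$. Since $h\ge1$, it follows that
\begin{equation}\label{part1}
\begin{aligned}
L\Big(\frac{\tilde p^2}{h}\Big)&=\frac{2pL\tilde p}{h}-\frac{p^2Lh}{h^2}+\frac2h\Big|\nb\tilde p-\frac ph\nb h\Big|_A^2\\
&\le\frac{c_0p^2}{h^2}\Big(4m\frac{Ld}{t}-LH+4c_0|m\sy-\nb H|_A^2\Big)+\frac{C_1}{h},
\end{aligned}
\end{equation}
where $C_1$ depends only on $D$.

For the other term we use $\nb b=b\sz$ and $b\xi=B\xi-(pt/h)\sy$. These give
\begin{equation}\label{part2}
\begin{aligned}
L\big(b|\tilde\xi|^2\big)&=Lb+4\al\ip{\sz}{b\xi}_A+2b\al^2\\
&=Lb+4\al\ip{\sz}{B\xi}_A+\frac{c_0p^2}{h^2}\Big(-4m\ip\sy\sz_A+\frac{2c_0m^2}{q^2b}\Big).
\end{aligned}
\end{equation}
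We have $\nb H=\sy+2Qq^2(\sy-\sz)$, and $m$, $q$, $q^{-1}$ are bounded by controlled constants. So there is a controlled $C_2$, independent of $c_0$ and $h_0$, such that
\[
4|m\sy-\nb H|_A^2+\frac{2m^2}{q^2b}\le C_2\Big(|\sy|_A^2+|\sz|_A^2+\frac\theta b\Big).
\]
Choose $c_0=1/C_2$. By Lemma \ref{lem-H}, the two brackets multiplying $c_0p^2/h^2$ in \eqref{part1} and \eqref{part2} then have a nonpositive sum. Using $B(\xi,\xi)\le b+1/h$ and \eqref{Lb}, we arrive at
\[
\cQ_{\xi,\al}[B]+B(\xi,\xi)\le-\frac34\theta+\frac{C_1+1}{h_0}+C_\e|B\xi|_A.
\]
The choice $h_0=2(C_1+1)/\theta$ gives \eqref{QB}.
\end{proof}

\subsection{Construction of subsolutions}\label{sub-sub}
We use the following familiar observation. Let $\vartheta$ be a smooth function without critical points on a compact set, and let $\kappa$ be the principal curvatures of the boundaries of its sublevel sets. Then
\[
\s_j\big(\nb^2\vartheta+T\nb\vartheta\otimes\nb\vartheta\big)=\s_j(\nb^2\vartheta)+T|\nb\vartheta|^{j+1}\s_{j-1}(\kappa).
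\]
Consequently,
\begin{equation}\label{expo}
\text{if }\kappa\in\Sigma_{k-1}\text{ everywhere, then }\nb^2e^{T\vartheta}\in\Sigma_k\text{ for all large }T.
\end{equation}

\begin{proof}[Proof of Proposition \ref{subsol}]
Let $d_0$ be the distance to $\p\Omega_0$ in $\bar\Omega_0$. Choose $\delta>0$ such that the collar $\{d_0\le2\delta\}$ does not meet $\bar\Omega_1$, and such that $d_0$ is smooth there with strictly $(k-1)$-convex level sets. By \eqref{expo} with $\vartheta=-d_0$, we can fix $T$ such that $\nb^2e^{-Td_0}\in\Sigma_k$ in this collar. Let $\Psi$ be a smooth, convex, nondecreasing function on $\R$ which vanishes on $(-\infty,e^{-T\delta}]$ and has $\Psi(1)=1$. Put
\[
\chi:=\Psi(e^{-Td_0}),\qquad u_0:=\frac{K-1}{2}+\chi.
\]
Then $\chi\in C^\infty(\bar\cM)$ and $0\le\chi\le1$. Moreover, $\nb^2\chi\in\bar\Sigma_k$ everywhere and $\nb^2\chi\in\Sigma_k$ where $\chi>0$. The function $u_0$ has the boundary values in \eqref{ring}, and $Ku_0\ge0$ for all three values of $K$. Hence
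\begin{equation}\label{u0}
W[u_0]\in\bar\Sigma_k\ \text{ on }\bar\cM,\qquad W[u_0]\in\Sigma_k\ \text{ where }\chi>0.
\end{equation}

\emph{Case} (1). Here $W[u_0]=\nb^2\chi+(1-\chi)g$, which lies in $\Sigma_k$ also where $\chi=0$. So $\lu=u_0$ is a strict subsolution.

In the other cases it is enough to find $\beta\in C^\infty(\bar\cM)$ with
\begin{equation}\label{beta}
\beta=0\ \text{ on }\p\Omega_1,\qquad W[\beta]\in\Sigma_k\ \text{ on }\bar\cM.
\end{equation}
Indeed, let $\omega$ be a smooth function on $[0,1]$ with $\omega=1$ on $[0,\frac12]$ and $\omega(1)=0$, and set
\[
\lu:=u_0+\e\,\omega(\chi)\beta.
\]
This function has the right boundary values. Where $\chi<\frac12$, we have $W[\lu]=W[u_0]+\e W[\beta]\in\Sigma_k$ for every $\e>0$. On the compact set $\{\chi\ge\frac12\}$, \eqref{u0} shows that $W[\lu]\in\Sigma_k$ when $\e$ is small.

\emph{Cases} (2) \emph{and} (4). In case (2), write $\p\Omega_1=\{r=\rho(z)\}$ and let $\vartheta=r/\rho(z)-1$ be the regularized distance of \cite{Xiao22, CX26}. Its level sets are dilates of $\p\Omega_1$. In case (4), let $\vartheta$ be the distance to $\Omega_1$, and take $\gamma$ so small that $\vartheta$ is smooth with strictly $(k-1)$-convex level sets up to distance $2\gamma$ from $\Omega_1$. In both cases \eqref{expo} applies on $\bar\cM$. For large $T$, the function $\beta=e^{T\vartheta}-1$ satisfies \eqref{beta}, because $K\beta\ge0$.

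\emph{Case} (3). The second fundamental form of $\p\Omega_1$ is nonnegative and has rank at least $k-1$. Under central projection, $\Omega_1$ becomes a Euclidean convex domain with the same property. Let $\mu$ be its Minkowski functional with respect to an interior point. On $\bar\cM$, the form $\p^2\mu$ is nonnegative and has rank at least $k-1$. Its kernel contains the direction of the ray from that point, along which $\mu$ has positive derivative. Hence $\p^2(\mu^2)=2\mu\,\p^2\mu+2\,\p\mu\otimes\p\mu$ is nonnegative of rank at least $k$, and so it lies in $\Sigma_k$ for every metric. By \eqref{proj}, $\beta=\zeta(\mu^2-1)$ satisfies \eqref{beta}.
\end{proof}

\end{document}
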